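\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gs}{\sigma}
\newcommand{\hess}{\nabla^2}
\newcommand{\gra}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}
\title{Conformal Deformation on Manifolds \\ with Arbitrary Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the problem of prescribing positive $\gs_2$ curvature and nonnegative
boundary mean curvature on compact three- and four-manifolds, with no
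umbilicity or non-umbilicity assumption. In dimension four we also extend
S.~Chen's integral criterion from totally geodesic to convex boundary.
\end{abstract}

This paper concerns a fully nonlinear Yamabe problem on manifolds with
boundary. The known existence theorems restrict the geometry of the boundary
or impose further conformal conditions. We show that in dimensions three and
four no such restriction is needed.

Throughout, $(M,g)$ is a smooth compact connected manifold of dimension
$n\in\{3,4\}$ with nonempty boundary. We write $\nu$ for the inner unit normal,
$L(X,Y)=-\la\gra_X\nu,Y\ra$ for the second fundamental form, and
$h=\tr L/(n-1)$ for the mean curvature. The Schouten tensor is
$$A_g=\frac1{n-2}\Big(Ric-\frac{R}{2(n-1)}g\Big).$$
Let $\gs_k$ be the $k$th elementary symmetric function of the eigenvalues, and
let $\Gamma_2^+=\{\gs_1>0,\ \gs_2>0\}$. We call $g$ \emph{admissible} if
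$A_g\in\Gamma_2^+$ on $M$ and $h_g\ge0$ on $\de M$. Given functions $f>0$ and
$c\ge0$, we look for $\hat g\in[g]$ with
\beq\label{e:problem}
A_{\hat g}\in\Gamma_2^+,\qquad \gs_2^{1/2}(A_{\hat g})=f\ \text{ in }M,\qquad
h_{\hat g}=c\ \text{ on }\de M .
\eeq

On closed four-manifolds, Chang-Gursky-Yang \cite{CGY1,CGY2} solved the
$\gs_2$ equation when the Yamabe constant and $\int\gs_2$ are positive; see
also Gursky-Viaclovsky \cite{GV03}. Chen \cite{Chen09} obtained the analogue
for four-manifolds with \emph{umbilic} boundary. Her hypotheses are
\beq\label{e:chen}
Y(M,\de M,[g])>0,\qquad \int_M\gs_2(A_g)+\frac12\oint_{\de M}\mathcal B_g>0,
\eeq
where $Y$ is the Yamabe constant and $\mathcal B_g$ is the boundary integrand
in the Gauss-Bonnet formula. She solves (\ref{e:problem}) with $c=0$, for
constant $f$, and for every $f$ if $M$ is not conformally the hemisphere. For
umbilic boundary and $A_{\hat g}\in\Gamma_2^+$, the condition $h_{\hat g}=0$
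is equivalent to $\mathcal B_{\hat g}=0$. Other results for umbilic boundary
are due to Jin-Li-Li \cite{JLL}, He-Sheng \cite{HS} and Li-Nguyen \cite{LN14a}.

The work closest to ours is that of X.~Chen-Wei \cite{CW1}. They proved
boundary $C^2$ estimates without umbilicity and extended Chen's theorem to
$c\ge0$. They also solved (\ref{e:problem}) for $n=3,4$ when $g$ is admissible
and \emph{no} boundary point is umbilic. For $n=3$ this forces every boundary
component to have Euler characteristic zero. In \cite{CW2} they treat
three-manifolds with $c=0$ under additional conformally invariant conditions.
Our main result covers every boundary.

\begin{theorem}\label{t:main}
Let $(M,g)$ be a compact connected manifold with boundary, of dimension three
or four, which is not conformally equivalent to the standard hemisphere. Let
$f\in C^\infty(M)$ be positive and let $c\in C^\infty(\de M)$ be nonnegative.
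Then (\ref{e:problem}) has a smooth solution if and only if $[g]$ contains an
admissible metric. The set of solutions is compact in $C^\infty$.
\end{theorem}

On the hemisphere, spherical caps solve (\ref{e:problem}) for constant $f$ and
$c$. Hence \emph{every} conformal class containing an admissible metric
contains, for each constant $c\ge0$, a metric with $\gs_2=1$ and $h=c$. When
$c<0$, boundary $C^2$ estimates are known to fail \cite{LN12}.

Next we give an integral condition for admissibility in dimension four. Let
$\theta$ be the restriction of the one-form $A_g(\nu,\cdot)=\frac12Ric(\nu,\cdot)$
to $T\de M$, and put
$$\cE(g)=\int_M\gs_2(A_g)+\inf_{\phi\in C^\infty(\de M)}
\oint_{\de M}\Big(\theta(\gra\phi)+\frac12L(\gra\phi,\gra\phi)\Big).$$
If $L=0$, then $\theta=0$ by the Codazzi equation, and $\cE(g)=\int_M\gs_2(A_g)$.
If $L>0$, then
$$\cE(g)\ge\int_M\gs_2(A_g)-\frac12\oint_{\de M}L^{-1}(\theta,\theta).$$

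\begin{theorem}\label{t:integral}
Let $(M,g)$ be a compact connected four-manifold with $R\ge0$, $L\ge0$ and
$\cE(g)>0$. Then $[g]$ contains an admissible metric with convex boundary.
Consequently (\ref{e:problem}) is solvable for all constants $f>0$ and
$c\ge0$. It is solvable for all smooth $f>0$ and $c\ge0$ if $(M,g)$ is not
conformally equivalent to the hemisphere.
\end{theorem}

If the boundary is umbilic and (\ref{e:chen}) holds, then $[g]$ contains a
metric with $R>0$ and $L=0$, and for this metric $\cE$ is the second quantity
in (\ref{e:chen}). So Theorems 1 and 2 of \cite{Chen09} are the case $L=0$,
$c=0$ of Theorem~\ref{t:integral}. Some change of hypothesis is unavoidable:
in Section~\ref{ss:appl} we show that, without umbilicity, (\ref{e:chen}) is
neither sufficient nor necessary for (\ref{e:problem}). On a non-umbilic
boundary, $\mathcal B_{\hat g}=0$ is a different, second order boundary
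condition, which we do not study.

We turn to the estimates. For $g_u=e^{-2u}g$ we have
\beq\label{e:change}
A_u:=A_{g_u}=\hess u+du\otimes du-\frac12|\gra u|^2g+A_g,\qquad
L_{g_u}=e^{-u}(L+u_\nu g),
\eeq
and $h_{g_u}=e^u(h+u_\nu)$. In $\gs_k(A_u)$ the eigenvalues are always taken
with respect to $g$. The main new estimate is the following.

\begin{theorem}\label{t:C0}
Let $(M,g)$ be admissible and not conformally equivalent to the hemisphere.
Suppose that $u\in C^4(M)$ satisfies $A_u\in\Gamma_2^+$ and
\beq\label{e:family}
\left\{\begin{array}{ll}
\gs_2^{1/2}(A_u)=fe^{-2u}+f_1 & \text{in } M,\\
u_\nu+h=ce^{-u}+c_1 & \text{on }\de M,
\end{array}\right.
\eeq
where $f\ge1/\Lambda$ and $f_1,c,c_1\ge0$, and these four functions have $C^4$
norm at most $\Lambda$. Then $u\ge-C(M,g,\Lambda)$.
\end{theorem}

For the local estimates, let $B_r^+=\{|x|\le r,\ x_n\ge0\}$ and
$\Sigma_r=B_r^+\cap\{x_n=0\}$. Let $g=dx_n^2+g_{\alpha\beta}dx_\alpha dx_\beta$
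be a metric on $B_4^+$, and write $x=(x',x_n)$. Given a symmetric tensor
$S(x,z)$ and functions $f(x,z)>0$ and $\beta(x',z)\ge0$, consider
\beq\label{e:local}
\left\{\begin{array}{ll}
W:=\hess u+du\otimes du-\frac12|\gra u|^2g+S(x,u)\in\Gamma_2^+ & \text{in }B_4^+,\\
\gs_2^{1/2}(W)=f(x,u) & \text{in }B_4^+,\\
u_\nu+h=\beta(x',u) & \text{on }\Sigma_4 .
\end{array}\right.
\eeq

\begin{theorem}\label{t:local}
Let $u\in C^4(B_4^+)$ solve (\ref{e:local}). Let $\Lambda$ bound the $C^5$
norms of $g_{ij}$ and $g^{ij}$, and also the values at the points $(x,u(x))$
of $S,f,\beta$ and of their partial derivatives up to order three.\par
(a) We have $|\gra u|\le C(\Lambda)$ on $B_3^+$.\par
(b) If also $f(x,u)\ge1/\Lambda$, then $|\hess u|\le C(\Lambda)$ on $B_1^+$.\\
The same estimates hold on interior balls.
\end{theorem}

For $S=A_g$, part (a) goes back to Guan-Wang \cite{GW} and Jin-Li-Li
\cite{JLL}, and part (b) is due to X.~Chen-Wei \cite{CW1}; see also
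Jiang-Trudinger \cite{JT}. We need $S$ to depend on $u$, so we give a
complete and fairly short proof.

The difficulty in Theorem~\ref{t:C0} is a bubble forming on the boundary.
Chen excludes it by the conformal invariance of $\int\gs_2$ among metrics with
$h=0$, which requires umbilicity. On closed manifolds, Gursky-Viaclovsky
\cite{GV07}, Trudinger-Wang \cite{TW} and Li-Nguyen \cite{LN14b} use a lower
Ricci bound and Bishop-Gromov comparison. That comparison is not available at
a boundary which is only mean convex. We use the Ricci bound differently. It
makes the average of $u$ over small hemispheres almost convex as a function of
the logarithm of the radius. We compare this convexity with the expansion of
the Green's function. At a non-umbilic point of a four-manifold, the result
contradicts the Codazzi equation. In all other cases it shows that the mass is
nonpositive. We then conclude by the positive mass theorem, following Schoen's
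strategy for the Yamabe problem \cite{Sch}. The link between the mass and the
flux of the Ricci tensor is well known; see \cite{dLGM} for manifolds with
boundary.

Section~\ref{s:back} collects the background. In Section~\ref{s:exist} we
deduce Theorems~\ref{t:main} and~\ref{t:integral} from the estimates and give
examples. Theorems~\ref{t:C0} and~\ref{t:local} are proved in
Sections~\ref{s:C0} and~\ref{s:local}.

\section{Background}\label{s:back}

Recall that $\gs_2^{1/2}$ is concave and increasing on $\Gamma_2^+$. The
derivative of $\gs_2$ at $W$ is the Newton tensor $T=\gs_1(W)g-W$.

\begin{lemma}\label{l:alg}
Let $W\in\Gamma_2^+$ and $\gs=\gs_1(W)$.\par
(a) $|W|^2=\gs^2-2\gs_2(W)$. Hence $\gs_2^{1/2}(W)\le\gs$ and $0<T\le2\gs g$.\par
(b) $(n-2)W+\gs g>0$. Hence $A_g\in\Gamma_2^+$ implies $Ric_g>0$.\par
(c) If $W=U+e\otimes e-\frac12g$ with $|e|=1$ and $|Ue|\le\frac1{100}$, then
$\tr(TU^2)\ge\gs/12$.
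\end{lemma}

Part (b) is a special case of \cite{GVW}, and (c) is a variant of the
algebraic lemma in \cite{GW}.

\begin{proof}
Part (a) is immediate, and it gives (b) for $n=3$. If $n=4$ and $\lambda$ is
an eigenvalue of $W$, then $\gs^2>\lambda^2+\frac13(\gs-\lambda)^2$. This says
that $(\gs+2\lambda)(\gs-\lambda)>0$, and (b) follows.

For (c), put $\epsilon=\frac1{100}$. If $n=4$, then
$$\tr(TU)=2\gs_2(W)-T(e,e)+\tfrac32\gs=2\gs_2(W)+\tfrac12\gs+\tfrac12+U(e,e)\ge\tfrac12\gs .$$
Now use $(\tr TU)^2\le\tr T\cdot\tr(TU^2)$ and $\tr T=3\gs$.

If $n=3$, let $s=\tr U=\gs+\frac12$. Then $T=sg-U-e\otimes e$, and Newton's
identities give
$$\tr(TU^2)=s\,\gs_2(U)-3\gs_3(U)-|Ue|^2,\qquad
\gs_2(U)=\gs_2(W)+U(e,e)+\tfrac14\ge\tfrac14-\epsilon .$$
The matrix $U$ has an eigenvalue $\mu$ with $|\mu|\le\epsilon$, and
$\gs_3(U)=\mu\,(\gs_2(U)-\mu(s-\mu))$. Since $s\ge\frac12$, we obtain
$$\tr(TU^2)\ge(s-3\epsilon)(\tfrac14-\epsilon)-3\epsilon^2(s+\epsilon)-\epsilon^2\ge s/5 .\qedhere$$
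\end{proof}

We will use the following four known results.

\medskip
\noindent\textbf{Liouville theorems} (Li-Li \cite{LL03,LL06}; see also
\cite[Theorem 1.1]{CLL}). Let the background metric be Euclidean, and let
$f_0>0$ and $c_0$ be constants. Suppose that $u\in C^2$ satisfies
$A_u\in\Gamma_2^+$ and $\gs_2^{1/2}(A_u)=f_0e^{-2u}$, either on $\R^n$, or on
$\{y_n\ge0\}$ with $\de_nu=c_0e^{-u}$ on $\{y_n=0\}$. Then
\beq\label{e:bubble}
u(y)=\log(a+b|y-y_0|^2)\qquad\text{for some } a,b>0,\ y_0\in\R^n .
\eeq

\noindent\textbf{Positive mass theorem} (Almaraz-Barbosa-de Lima
\cite[Theorem 1.1]{ABL}, in the case we need). Let $(N,\gamma)$ be an oriented
manifold of dimension $3\le n\le7$ with $R=0$ and $h=0$. Suppose that outside
a compact set $N$ is $\{y_n\ge0,\ |y|>\rho_0\}$, that $\gamma_{\alpha n}=0$ on
$\{y_n=0\}$ for $\alpha<n$, and that
$|\gamma-\delta|+|y||\de\gamma|+|y|^2|\de^2\gamma|=O(|y|^{-\tau})$ with
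$\tau>\frac{n-2}2$. Then
\beq\label{e:mass}
\mathfrak m=\lim_{\rho\to\infty}\int_{\{|y|=\rho,\ y_n\ge0\}}
(\de_j\gamma_{ij}-\de_i\gamma_{jj})\frac{y_i}{|y|}\ \ge0,
\eeq
with equality only if $(N,\gamma)$ is isometric to the Euclidean half-space.

\medskip
\noindent\textbf{Mean convex boundaries} (Kasue \cite{K82,K83}). If $M$ is
compact and connected with $Ric>0$ and $h\ge0$, then $\de M$ is connected, and
the distance to $\de M$ is weakly superharmonic in the interior.

\medskip
\noindent\textbf{Higher regularity.} Under the conclusions of
Theorem~\ref{t:local}(b), $W$ stays in a compact subset of $\Gamma_2^+$. So
(\ref{e:local}) is uniformly elliptic and concave along $u$. The Evans-Krylov
theorem \cite{GT} and its version for oblique boundary conditions
\cite{LieT,LT} bound $u-u(0)$ in $C^{2,\alpha}$ on a smaller half ball.
Schauder theory then gives $C^{4,\alpha}$ bounds if the data are bounded in
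$C^4$, and bounds of all orders for smooth data.

\medskip
The next lemma measures the failure of conformal invariance of $\int\gs_2$.

\begin{lemma}\label{l:total}
If $n=4$ and $u_\nu=0$ on $\de M$, then
$$\int_M\gs_2(A_u)\,dV_g=\int_M\gs_2(A_g)\,dV_g+
\oint_{\de M}\Big(\theta(\gra u)+\frac12L(\gra u,\gra u)\Big)\ge\cE(g).$$
\end{lemma}

\begin{proof}
The left side is the total $\gs_2$ curvature of $g_u$. We differentiate it
along $g_{tu}$, as in \cite[Section 3]{Chen09}. The Newton tensor of the
Schouten tensor is divergence free, and $\gra u$ is tangent to $\de M$.
Therefore
$$\frac d{dt}\int_M\gs_2(A_{tu})\,dV_g=\oint_{\de M}A_{tu}(\nu,\gra u).$$
Here the boundary integral can be computed in $g$, because the conformal
factors cancel when $n=4$. Since $u_\nu=0$, we have
$\hess u(\nu,\gra u)=L(\gra u,\gra u)$. So the integrand equals
$\theta(\gra u)+tL(\gra u,\gra u)$. Now integrate in $t$.
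\end{proof}

We now put the condition $Ric\ge0$ in weak form. Test functions and tensors
are Lipschitz with compact support, and they need not vanish on the boundary.

\begin{lemma}\label{l:weak}
Let $\gamma$ be a metric on an $n$-manifold with boundary. Suppose that
$e^{-2v}\gamma$ has $Ric\ge0$, and that $v_\nu\ge0$. Then, in the metric $\gamma$,
\beq\label{e:w1}
\frac{n-2}2\int\phi|\gra v|^2+\int\la\gra v,\gra\phi\ra\le\int\phi\,\gs_1(A_\gamma)
\eeq
for all $\phi\ge0$. Moreover,
\beq\label{e:w2}
\int\la\gra v,\,(n-2)\dv B+\gra\tr B\ra\le\int\la Ric_\gamma,B\ra
\eeq
for all symmetric tensors $B\ge0$ with $B(\nu,\cdot)=0$ on the boundary. Both
inequalities are preserved under weak $H^1_{loc}$ limits of $v$.
\end{lemma}

\begin{proof}
By (\ref{e:change}), $\Delta v-\frac{n-2}2|\gra v|^2+\gs_1(A_\gamma)\ge0$.
Multiplying by $\phi$ and integrating gives (\ref{e:w1}). The Ricci tensor of
$e^{-2v}\gamma$ is
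$$Ric_\gamma+(n-2)\hess v+(\Delta v)\gamma+(n-2)(dv\otimes dv-|\gra v|^2\gamma),$$
and the last term is nonpositive. Drop it, pair with $B$ and integrate by
parts. The only boundary term is $-\oint v_\nu\tr B\le0$, and we get
(\ref{e:w2}). The last assertion holds because (\ref{e:w2}) is linear in $v$
and the quadratic term in (\ref{e:w1}) is weakly lower semicontinuous.
\end{proof}

Taking $\phi=\zeta^2$ in (\ref{e:w1}) gives
\beq\label{e:cacc}
\int\zeta^2|\gra v|^2\le C\int\big(|\gra\zeta|^2+|R_\gamma|\zeta^2\big).
\eeq

Suppose that $\gamma$ and $v$ are defined on a half annulus
$\{x_n\ge0,\ t_1<\log|x|<t_2\}$, and let $X=x_i\de_i$. We denote by
$\bar v(t)$, $D_v(t)$ and $\cR(t)$ the Euclidean averages over the hemisphere
$|x|=e^t$ of
$$v,\qquad |x||\de v|,\qquad Ric_\gamma(X,X)\sqrt{\det\gamma},$$
respectively. Note that $|\bar v'|\le D_v$.

\begin{lemma}\label{l:mean}
Suppose that $\frac12\delta\le\gamma\le2\delta$ and
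$|\gamma-\delta|+|x||\de\gamma|\le\kappa(\log|x|)$. If $v\in H^1_{loc}$
satisfies (\ref{e:w2}), then for every Lipschitz $\eta\ge0$ with compact
support in $(t_1,t_2)$,
$$(n-1)\int\eta'\bar v'\,dt\le\int\eta\cR\,dt+C\int(\eta+|\eta'|)\,\kappa D_v\,dt .$$
\end{lemma}

\begin{proof}
Take $B=\eta(\log|x|)|x|^{-n}X\otimes X$ in (\ref{e:w2}). This is allowed
because $X$ is tangent to $\{x_n=0\}$. In the Euclidean metric,
$$\dv B=(\eta'+\eta)|x|^{-n}X,\qquad \gra\tr B=(\eta'-(n-2)\eta)|x|^{-n}X .$$
Therefore, in the metric $\gamma$,
$$\big((n-2)\dv B+\gra\tr B\big)\sqrt{\det\gamma}
=(n-1)\eta'|x|^{-n}X+O\big((\eta+|\eta'|)\kappa|x|^{1-n}\big).$$
The lemma follows by integrating in polar coordinates.
\end{proof}

\section{Three- and Four-manifolds}\label{s:exist}

In this section we assume Theorems~\ref{t:C0} and~\ref{t:local}. For a
solution $u$ of (\ref{e:local}) we write $\gs=\gs_1(W)$ and $T=\gs g-W$, and
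we set
\beq\label{e:lin}
\cL\phi=T^{ij}\phi_{ij}+2T^{ij}u_i\phi_j-(n-1)\gs\la\gra u,\gra\phi\ra .
\eeq
This is the linearization of $\gs_2(W)$ when $S$ does not depend on $u$.

\subsection{Conformal Metric Satisfying $\gs_2>0$}

Like Gursky-Viaclovsky \cite{GV03} and Chen \cite{Chen09}, we use a
continuity method in which the total $\gs_2$ curvature prevents degeneration.
Our path is different, and it keeps the operator $\gs_2$ fixed.

\begin{proof}[Proof of Theorem~\ref{t:integral}]
Choose a constant $z_0$ with $A_g+e^{-2z_0}g\in\Gamma_2^+$, and let
$\psi=\gs_2^{1/2}(A_g+e^{-2z_0}g)$. For $0<\lambda\le1$ consider
\beq\label{e:path}
W=A_u+e^{-2u}g\in\Gamma_2^+,\qquad\gs_2^{1/2}(W)=\lambda\psi,\qquad u_\nu=0 .
\eeq
This has the form (\ref{e:local}) with $\beta=h\ge0$. Let $I$ be the set of
$\lambda$ for which there is a smooth solution. Then $1\in I$, with $u=z_0$.
The linearized operator is $\cL-6\gs e^{-2u}$ with the Neumann condition. It
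is invertible, so $I$ is open in $(0,1]$.

(1) Lower bound for $u$.

Since $u_\nu=0$, at a minimum point of $u$ we have $\gra u=0$ and
$\hess u\ge0$, even if the point is on the boundary. If $\min u<z_0$, then
$\gs_2^{1/2}(W)>\psi$ there, which is impossible. So $u\ge z_0$, and
Theorem~\ref{t:local}(a) bounds $|\gra u|$.

(2) Lower bound for $\lambda$.

Let $w=e^{-u}$. Then $\gs_2(W)=\gs_2(A_u)+3w^2\gs_1(A_u)+6w^4$, and
$$\int_Mw^2\gs_1(A_u)=\int_Mw\Big(-\Delta w+\frac R6w\Big)
=\int_M\Big(|\gra w|^2+\frac R6w^2\Big)\ge0 .$$
By Lemma~\ref{l:total}, $\lambda^2\int_M\psi^2\ge\cE(g)>0$ for all $\lambda\in I$.

(3) Passage to the limit.

Let $\lambda_0=\inf\{\lambda:[\lambda,1]\subset I\}$. Then $\lambda_0>0$ by
(2), and $\lambda_0\notin I$ because $I$ is open. Take solutions $u_i$ with
$\lambda_i\downarrow\lambda_0$. By Theorem~\ref{t:local} and higher
regularity, a subsequence of $u_i-\min u_i$ converges smoothly to a function
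$u$. Since $\lambda_0\notin I$ and $u_i\ge z_0$, we must have
$\min u_i\to+\infty$. Hence $A_u\in\Gamma_2^+$,
$\gs_2^{1/2}(A_u)=\lambda_0\psi$ and $u_\nu=0$. In particular
$L_{g_u}=e^{-u}L\ge0$, so $g_u$ is the required metric. The remaining
assertions follow from Theorem~\ref{t:main} and the remark after it.
\end{proof}

\subsection{Conformal Metric Satisfying $\gs_2^{1/2}=f$}

Let $g$ be admissible. Replacing $g$ by $g_{\epsilon v}$, with $v_\nu=1$ and
$\epsilon>0$ small, we may assume that $h>0$. Put $\psi_0=\gs_2^{1/2}(A_g)$.
We first solve an eigenvalue problem.

\begin{lemma}\label{l:eigen}
Let $\psi\in C^4(M)$ be positive and let $\beta\in C^4(\de M)$ be nonnegative.
There is a unique pair $(u,\mu)\in C^{4,\alpha}(M)\times(0,\infty)$ such that
$\int_Mu=0$, $A_u\in\Gamma_2^+$ and
\beq\label{e:eigen}
\gs_2^{1/2}(A_u)=\mu^2\psi\ \text{ in }M,\qquad u_\nu+h=\mu\beta\ \text{ on }\de M .
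\eeq
The norm $\|u\|_{C^{4,\alpha}}$ is bounded in terms of $g$, $\min\psi$ and the
$C^4$ norms of $\psi$ and $\beta$. Moreover,
\beq\label{e:mu}
\mu^2\int_M\psi\le C(g),\qquad \mu^2\max\psi+\mu\max\beta\ge1/C(g).
\eeq
\end{lemma}

\begin{proof}
We have $\gs_2^{1/2}(A_u)\le\gs_1(A_u)\le\Delta u+\gs_1(A_g)$ and
$\int\Delta u=-\oint u_\nu\le\oint h$. This gives the first inequality in
(\ref{e:mu}). At a minimum point of $u$ we have $\mu^2\psi\ge\psi_0$ if the
point is interior, and $\mu\beta\ge h$ otherwise. This gives the second.
Theorem~\ref{t:local} and higher regularity now bound $u$ in $C^{4,\alpha}$.

For existence, join $(\psi_0,h)$ to $(\psi,\beta)$ by a segment. At the
initial point, $(u,\mu)=(0,1)$ is a solution. The estimates above give
closedness. The linearization is
$$(\phi,\dot\mu)\mapsto(\cL\phi-4\mu^3\psi^2\dot\mu,\ \phi_\nu-\beta\dot\mu),
\qquad\int_M\phi=0,$$
which is Fredholm of index zero. If $(\phi,\dot\mu)$ is in the kernel, we may
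assume that $\dot\mu\ge0$. Then $\cL\phi\ge0$ and $\phi_\nu\ge0$. By the strong
maximum principle and the Hopf lemma, $\phi$ is constant. So $\phi=0$ and
$\dot\mu=0$, which gives openness.

Finally, let $(u,\mu)$ and $(u',\mu')$ be two solutions with $\mu\ge\mu'$. By
the concavity of $\gs_2^{1/2}$ at $A_{u'}$, the difference $u-u'$ is a
subsolution of a linear elliptic equation without zeroth order term. Also
$(u-u')_\nu\ge0$. Hence $u-u'$ is constant, so $u=u'$ and $\mu=\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A solution of (\ref{e:problem}) is admissible, so the condition is necessary.
Conversely, let $g$ be as above and let $E=\{v\in C^4(M):\int_Mv=0\}$. For
$(v,t)\in E\times[0,1]$, let $\mathcal T(v,t)$ be the function $u$ given by
Lemma~\ref{l:eigen} for
$$\psi=t^2fe^{-2v}+(1-t)\psi_0,\qquad\beta=tce^{-v}+(1-t)h .$$
By the estimates and the uniqueness in that lemma,
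$\mathcal T:E\times[0,1]\to E$ is continuous and compact, and
$\mathcal T(\cdot,0)=0$.

Suppose that $u=\mathcal T(u,t)$ with $t>0$, and let $\mu$ be the
corresponding eigenvalue. Then $U=u-\log(t\mu)$ solves (\ref{e:family}) with
$$f_1=(1-t)\mu^2\psi_0,\qquad c_1=(1-t)\mu h .$$
By (\ref{e:mu}), $(1-t)\mu^2\le C$, and hence $(1-t)\mu\le C$. So
Theorem~\ref{t:C0} gives $U\ge-C$. Then Theorem~\ref{t:local}(a) gives
$|\gra u|=|\gra U|\le C$, and thus $|u|\le C$.

It follows that $\psi$ lies between two positive constants and that $\beta$ is
bounded. By (\ref{e:mu}), $1/C\le\mu\le C$. Theorem~\ref{t:local}(b) and
higher regularity now bound $u$ in every $C^j(M)$, uniformly in $t$.

By the Leray-Schauder theorem \cite[Theorem 11.6]{GT}, $\mathcal T(\cdot,1)$
has a fixed point $u$. The metric $g_U$ with $U=u-\log\mu$ solves
(\ref{e:problem}). Every solution of (\ref{e:problem}) arises from a fixed
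point in this way, so the same bounds give compactness.
\end{proof}

\subsection{Application and Examples}\label{ss:appl}

\begin{corollary}\label{c:domain}
Let $\Omega$ be a smooth bounded domain in $\R^3$ or $\R^4$ with $h>0$, other
than a round ball. Then (\ref{e:problem}) is solvable in the Euclidean
conformal class of $\overline\Omega$ for all smooth $f>0$ and $c\ge0$.
\end{corollary}

\begin{proof}
For small $\epsilon>0$, the round metric $(1+\epsilon|x|^2)^{-2}|dx|^2$ is
admissible on $\overline\Omega$. By Liouville's theorem on conformal maps,
$\overline\Omega$ is not conformally the hemisphere. Apply Theorem~\ref{t:main}.
\end{proof}

This covers, for instance, all non-round ellipsoids in $\R^3$, which have
both umbilic and non-umbilic points.

\begin{proposition}\label{p:example}
For four-manifolds with non-umbilic boundary, (\ref{e:chen}) is neither
necessary nor sufficient for the solvability of (\ref{e:problem}).
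\end{proposition}

\begin{proof}
On a locally conformally flat four-manifold, the Gauss-Bonnet formula
\cite[(1)]{Chen09} reads
$$\int_M\gs_2+\frac12\oint_{\de M}\mathcal B=2\pi^2\chi(M,\de M)=2\pi^2\chi(M).$$
A thin tube around a circle in $\R^4$ has $h>0$ and $\chi=0$. By
Corollary~\ref{c:domain}, (\ref{e:chen}) is not necessary.

Now let $D$ be a closed geodesic disc in the hyperbolic plane, and let
$N=D\times\mathbb S^2$ with the product metric $g_0$. This metric is locally
conformally flat, with $R=0$ and $h>0$. Fix an interior point $q$. Let $G>0$
be the Green's function of the Laplacian with pole $q$ and with the coercive
boundary condition $G_\nu=\frac12hG$. Let $M=N\setminus B_\epsilon(q)$ and
$g=G^2g_0$.

Then $R_g=0$, and $h_g=G^{-1}(h-G_\nu/G)$. This is positive on $\de N$. It is
also positive on $\de B_\epsilon(q)$ for small $\epsilon$, since there
$h\sim-1/\epsilon$ and $G_\nu/G\sim-2/\epsilon$. Hence $Y(M,\de M,[g])>0$.
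Also $\chi(M)=\chi(N)-1=1$, so (\ref{e:chen}) holds. But $\de M$ is
disconnected. By Lemma~\ref{l:alg}(b) and Kasue's theorem, $M$ carries no
admissible metric.
\end{proof}

\section{Proof of Theorem~\ref{t:C0}}\label{s:C0}

\subsection{The Green's Function at a Boundary Point}\label{ss:green}

Assume that $[g]$ contains an admissible metric, and fix $p\in\de M$. After a
conformal change we may suppose that
\beq\label{e:gauge}
h\equiv0,\qquad R(p)=0,\qquad Ric(\nu,\nu)(p)=0 .
\eeq
Indeed, first arrange that $h\equiv0$. Then make a conformal change by a
function with zero normal derivative which equals $a|x'|^2+bx_n^2$ in Fermi
coordinates near $p$. By (\ref{e:change}), we can choose $a$ and $b$ so that
$A(\nu,\nu)$ and the tangential trace of $A$ vanish at $p$.

The conformal Laplacian $\Box=-\Delta+\frac{n-2}{4(n-1)}R$ with the Neumann
condition is positive definite. This is because its quadratic form is
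conformally invariant, and an admissible metric has $R>0$ and $h\ge0$. Put
$$k=\left\{\begin{array}{ll}
2 & \text{if } n=4 \text{ and } L(p)=0,\\
1 & \text{otherwise.}
\end{array}\right.$$
Thus $k=n-2$, except at a non-umbilic point of a four-manifold.

Let $x$ be Fermi coordinates at $p$, and let $y=x/|x|^2$. The group $O(n-1)$
acts on the first $n-1$ coordinates. We write $\la\,\cdot\,\ra$ for the
average of a function or tensor field under this action. The notation
$O_2(r^a)$ means that the derivatives of order $j\le2$ are $O(r^{a-j})$.

\begin{lemma}\label{l:green}
There is a smooth function $G>0$ on $M\setminus\{p\}$ with $\Box G=0$,
$G_\nu=0$ and $G=|x|^{2-n}(1+O_2(|x|))$. The metric $\tilde g=G^{4/(n-2)}g$
has $R=0$ and $h=0$. In the coordinates $y$ it satisfies
$\tilde g_{\alpha n}=0$ on $\{y_n=0\}$ for $\alpha<n$, and
$$\tilde g=\delta+b+O_2(|y|^{-k-1/2}).$$
Here $b$ is homogeneous of degree $-k$ and smooth on $\{y_n\ge0,\ y\ne0\}$, and
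\beq\label{e:avb}
\la b\ra=\frac{4m}{n-2}|y|^{2-n}\delta
\eeq
for some constant $m$. If $k\ne n-2$, then $m=0$.
\end{lemma}

\begin{proof}
We have $g=\delta+g^{(k)}+O(|x|^{k+1})$, where $g^{(k)}$ has only tangential
components. By \cite[Section 3]{Esc},
\begin{align*}
g^{(1)}_{\alpha\beta}&=-2L_{\alpha\beta}x_n,\\
g^{(2)}_{\alpha\beta}&=-\tfrac13\bar R_{\alpha\gamma\beta\delta}x_\gamma x_\delta
-2\bar\gra_\gamma L_{\alpha\beta}x_\gamma x_n-R_{\alpha n\beta n}x_n^2
\qquad\text{if }L(p)=0 .
\end{align*}
The coefficients are evaluated at $p$, and bars refer to the induced metric.

We claim that $\la g^{(k)}\ra=0$. For $k=1$ this follows from $\tr L=0$. For
$k=2$, the middle term is odd under $-I\in O(n-1)$. The averages of the other
two terms are multiples of $\bar R(p)$ and $Ric(\nu,\nu)(p)$. Both numbers
vanish, by (\ref{e:gauge}) and the Gauss equation.

It follows that $\Box|x|^{2-n}=F+O(|x|^{k+1-n})$, where $F$ is homogeneous of
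degree $k-n$ and depends linearly and equivariantly on $g^{(k)}$. In
particular $\la F\ra=0$. We look for a function $w$, homogeneous of degree $k$,
with
$$\Delta_{\R^n}(|x|^{2-n}w)=F,\qquad \de_nw=0\ \text{ on }\{x_n=0\}.$$
On the unit hemisphere this is a Neumann problem. Its operator is
$\Delta_{\mathbb S}$ if $k=n-2$, and $\Delta_{\mathbb S}-1$ otherwise. Since
$\la F\ra=0$, there is in both cases a smooth solution with $\la w\ra=0$.

Let $G_0=\chi(|x|)|x|^{2-n}(1+w)$, where $\chi$ is a cutoff function equal to
$1$ near $0$. Then $(G_0)_\nu=0$, and $\Box G_0=O(|x|^{k+1-n})$ away from $p$,
with corresponding bounds on derivatives. Solve $\Box e=-\Box G_0$ with
$e_\nu=0$, and put $G=G_0+e$. By the maximum principle, $G>0$.

If $k=n-2$, then $e\in W^{2,q}$ for all $q<n$, so $e\in C^{1/2}$. Elliptic
estimates on dyadic half annuli give $e=m+O_2(|x|^{1/2})$, where $m=e(p)$. If
$n=4$ and $k=1$, then $e\in W^{2,q}$ for all $q<2$, so $e\in L^8$. The same
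estimates give $e=O_2(|x|^{-1/2})$, and we set $m=0$. In both cases
$$G=|x|^{2-n}\big(1+w+m|x|^{n-2}+O_2(|x|^{k+1/2})\big).$$
The inversion commutes with $O(n-1)$. Its differential is $|y|^{-2}J$, where
$J=I-2yy^T/|y|^2$. This gives the stated expansion, with
$$b=\frac4{n-2}\big(w+m|x|^{n-2}\big)\delta+Jg^{(k)}J,$$
and (\ref{e:avb}) follows. Finally, $J$ is block diagonal on $\{y_n=0\}$, so
$\tilde g_{\alpha n}=0$ there.
\end{proof}

Let $Ric'$ be the linearization of the Ricci tensor at the Euclidean metric.
Then
\beq\label{e:ric}
Ric_{\tilde g}=Ric'(b)+O(|y|^{-k-5/2}).
\eeq
The average of $Ric'(b)(y,y)$ over a hemisphere is a linear and
$O(n-1)$-invariant functional of $b$. So we may compute it from $\la b\ra$,
for which $Ric'(\la b\ra)=-2m\,\de^2|y|^{2-n}$. Hence the function $\cR$ of
Lemma~\ref{l:mean}, for $\gamma=\tilde g$ in the coordinates $y$, satisfies
\beq\label{e:flux}
\cR(s)=-2(n-1)(n-2)\,m\,e^{-ks}+O(e^{-(k+1/2)s}).
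\eeq
For the same reason, when $k=n-2$ the mass (\ref{e:mass}) of $\tilde g$ is
\beq\label{e:m}
\mathfrak m=4(n-1)|\mathbb S^{n-1}_+|\,m .
\eeq

\subsection{Blow-up Analysis}

\begin{proof}[Proof of Theorem~\ref{t:C0}]
If $M$ is not orientable, we lift everything to the orientable double cover.
The cover is not the hemisphere, because a closed ball has no fixed point free
involution. So we assume that $M$ is oriented. By Lemma~\ref{l:alg}(b) and
Kasue's theorem, $\de M$ is connected.

Suppose that $u_i$ solve equations of the form (\ref{e:family}), with the same
$\Lambda$, and that $u_i(x_i)=\min u_i\to-\infty$. The metrics
$g_i=e^{-2u_i}g$ have $Ric>0$ and $h\ge0$. We pass to subsequences freely, and
assume that $x_i\to p$. If $p\in\de M$, we replace $g$ by a conformal metric
satisfying (\ref{e:gauge}). This preserves the form of (\ref{e:family}) and
changes $u_i$ by a fixed function. So we still have $u_i\ge u_i(x_i)-C$.

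\medskip
(1) A bubble forms, and it lies on the boundary.

Let $\epsilon_i=e^{u_i(x_i)}$. With respect to the metric $\epsilon_i^{-2}g$,
the function $\tilde u_i=u_i-\log\epsilon_i\ge-C$ solves (\ref{e:family}) with
$f_1,c_1$ replaced by $\epsilon_i^2f_1,\epsilon_ic_1$. By
Theorem~\ref{t:local}(a), its gradient is bounded in this metric. Since
$\tilde u_i(x_i)=0$, it is locally bounded. Then Theorem~\ref{t:local}(b) and
higher regularity give local $C^{2,\alpha}$ bounds.

\emph{Case a.} $\operatorname{dist}(x_i,\de M)/\epsilon_i\to\infty$.

In rescaled normal coordinates at $x_i$, $\tilde u_i$ converges in
$C^2_{loc}(\R^n)$ to a function of the form (\ref{e:bubble}). Let $\chi$ be a
cutoff function in these coordinates, equal to $1$ on $B_\rho$ and supported
in $B_{2\rho}$, with $|\de\chi|\le C/\rho$. Let $d_i$ be the $g_i$-distance to
$\de M$, and let $a_i$ be its maximum on the support of $\chi$. We test the
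superharmonicity of $d_i$ with $\chi(a_i-d_i)\ge0$. In the metric $g_i$, this
gives
$$\int\chi\le\int(a_i-d_i)\la\gra d_i,\gra\chi\ra
\le\operatorname{diam}(B_{2\rho})\int|\gra\chi| .$$
Let $i\to\infty$. The limit metric is round, so the diameter is bounded
independently of $\rho$, and $\int|\gra\chi|\le C\rho^{1-n}$. As
$\rho\to\infty$, the left side tends to the volume of a sphere. This is a
contradiction.

\emph{Case b.} $\operatorname{dist}(x_i,\de M)\le C\epsilon_i$.

Then $p\in\de M$. Let $p_i$ be the boundary point nearest to $x_i$. We choose
Fermi coordinates at $p_i$ which converge to those at $p$. After rescaling by
$\epsilon_i$, $\tilde u_i$ converges in $C^2_{loc}(\{y_n\ge0\})$ to a function
of the form (\ref{e:bubble}). The rest of the proof excludes this case.

\medskip
(2) The limit has a pole at $p$.

Since $h\equiv0$, we have $(u_i)_\nu\ge0$, so Lemma~\ref{l:weak} applies with
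$\gamma=g$. By (\ref{e:cacc}) with $\zeta=1$, after subtracting their averages
the $u_i$ converge weakly in $H^1(M)$ to a function $u$.

We use Lemma~\ref{l:mean} in the Fermi coordinates at $p_i$, for $t$ below a
fixed number $t_0$. There $\kappa(t)=Ce^t$ and $|\cR(t)|\le Ce^{2t}$. Also
$\int_t^{t+1}D_{u_i}\le C$, by (\ref{e:cacc}). Fix $\rho\gg1$ and $t<t_0-1$,
and put $t_i=\log(\rho\epsilon_i)$. Let $\eta$ be the piecewise linear
function supported in $[t_i,t+1]$ which equals $1$ on $[t_i+1,t]$. We obtain
$$\big(\bar u_i(t_i+1)-\bar u_i(t_i)\big)-\big(\bar u_i(t+1)-\bar u_i(t)\big)\le Ce^t,$$
with $C$ independent of $i$, $\rho$ and $t$.

By (\ref{e:bubble}), the first bracket converges to $2+O(1/\rho)$. By the
compactness of the trace, the second converges to $\bar u(t+1)-\bar u(t)$,
where the hemispheres are now centered at $p$. Letting $\rho\to\infty$, we get
$\bar u(t+1)-\bar u(t)\ge2-Ce^t$. Summing over unit steps gives
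\beq\label{e:pole}
\bar u(t)\le2t+C\qquad\text{for }t<t_0-1 .
\eeq

\medskip
(3) Comparison with the Green's function.

Let $G$ and $\tilde g$ be as in Lemma~\ref{l:green}. Then
$g_i=e^{-2v_i}\tilde g$, where $v_i=u_i+\frac2{n-2}\log G$ and
$(v_i)_\nu\ge0$. By Lemma~\ref{l:weak}, the limit
$$v=u+\frac2{n-2}\log G\in H^1_{loc}(M\setminus\{p\})$$
satisfies (\ref{e:w1}) and (\ref{e:w2}) with $\gamma=\tilde g$. The right side
of (\ref{e:w1}) is now zero. So $v$ is weakly subharmonic, with test functions
which need not vanish on the boundary. After even reflection we may apply the
local boundedness theorem and the weak Harnack inequality
\cite[Theorems 8.17 and 8.18]{GT} up to the boundary. Suprema and infima
below are essential ones.

From now on we use the coordinates $y$. Let
$\cA_\rho=\{\rho\le|y|\le2\rho,\ y_n\ge0\}$. By (\ref{e:pole}), the averages of
$v$ over large hemispheres are bounded above. By (\ref{e:cacc}),
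$\int_{\cA_\rho}|\gra v|^2\le C\rho^{n-2}$. The Poincar\'e inequality then
bounds the average of $(v^+)^2$ over $\cA_\rho$. By local boundedness, $v$ is
bounded above on $M\setminus\{p\}$. We subtract a constant so that $\sup v=0$.

By the maximum principle, $\sup_{\cA_\rho}v$ equals the supremum of $v$ over
the complement of $\{|y|>2\rho\}$. So it tends to $0$ as $\rho\to\infty$. The
weak Harnack inequality for $-v\ge0$ gives
$$\rho^{-n}\int_{\cA_\rho}|v|\le C\inf_{\cA_\rho}(-v)\to0 .$$
Next take in (\ref{e:w1}) a smooth cutoff function $\phi(|y|)$ which equals
$1$ on $\cA_\rho$ and is supported in $\{\rho/2\le|y|\le4\rho\}$. Since
$\phi_\nu=0$, we obtain
$$\frac{n-2}2\int_{\cA_\rho}|\gra v|^2\le\int v\,\Delta_{\tilde g}\phi=o(\rho^{n-2}).$$
Writing $s=\log|y|$, we conclude that
\beq\label{e:decay}
v\le0,\qquad \lim_{s\to\infty}\int_s^{s+1}D_v=0,\qquad\lim_{s\to\infty}\bar v(s)=0 .
\eeq

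\medskip
(4) The sign of $m$.

We apply Lemma~\ref{l:mean} again, now with $\gamma=\tilde g$ and
$\kappa(s)=Ce^{-ks}$. For $s_1>s_0\gg1$, let
$\eta(s)=(s_1-s_0-|s-s_1|)^+$. By (\ref{e:decay}),
$$\int\eta'\bar v'=2\bar v(s_1)-\bar v(s_0)-\bar v(2s_1-s_0)\to-\bar v(s_0)
\qquad\text{as }s_1\to\infty .$$
Therefore
$$-(n-1)\bar v(s_0)\le\int_{s_0}^\infty(s-s_0)\cR\,ds
+C\int_{s_0}^\infty(1+s-s_0)e^{-ks}D_v\,ds .$$
By (\ref{e:decay}), the last integral is $o(e^{-ks_0})$ as $s_0\to\infty$.
Using (\ref{e:flux}), we arrive at
\beq\label{e:key}
0\le-\bar v(s)\le\Big(-\frac{2(n-2)}{k^2}\,m+o(1)\Big)e^{-ks}
\qquad\text{as }s\to\infty .
\eeq
In particular, $m\le0$.

\medskip
(5) The case $n=4$, $L(p)\ne0$.

Here $k=1$ and $m=0$. By (\ref{e:key}) and $v\le0$, the average of $|v|$ over
the hemisphere $|y|=\rho$ is $o(1/\rho)$. Let $B\ge0$ be a smooth symmetric
tensor with compact support in $\{y_4>0\}$. We use the tensor with components
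$B^{ij}(y/\rho)$ in (\ref{e:w2}). After one more integration by parts, the
left side is $o(\rho)$. By (\ref{e:ric}), the right side is
$$\rho\int\la Ric'(b),B\ra\,dy+o(\rho).$$
Hence $Ric'(b)\ge0$. Its trace vanishes because $\tilde g$ is scalar flat.
Thus $Ric'(b)=0$, and $|Ric_{\tilde g}|=O(|y|^{-7/2})$ up to the boundary.

The second fundamental form of $\tilde g=G^2g$ is $\tilde L=GL$, which is
trace free. So the Codazzi equation gives
$|\dv_{\tilde g}\tilde L|_{\tilde g}=O(|x|^{7/2})$, where the divergence is
taken on the boundary. On the other hand, on a three-dimensional boundary,
$$\dv_{\tilde g}(GL)=G^{-1}\big(\dv_gL+2L(\gra\log G,\cdot)\big).$$
Since $\gra\log G=-2x/|x|^2+O(1)$, it follows that
$$|\dv_{\tilde g}\tilde L|_{\tilde g}=4|x|^3\,\big|L(p)(x/|x|,\cdot)\big|+O(|x|^4)
\qquad\text{on }\{x_4=0\}.$$
This forces $L(p)=0$, a contradiction.

\medskip
(6) The case $k=n-2$.

By (4) and (\ref{e:m}), the mass of $\tilde g$ is nonpositive. By the positive
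mass theorem, $(M\setminus\{p\},\tilde g)$ is the Euclidean half-space. So
there is a conformal diffeomorphism $\Phi$ from $M\setminus\{p\}$ onto the
hemisphere minus a boundary point.

The Weyl and Cotton tensors of $g$ vanish on $M$ by continuity. Hence a small
half ball at $p$ has a conformal embedding into $\mathbb S^n$ which is smooth
up to the boundary. By Liouville's theorem, $\Phi$ differs from this embedding
by a M\"obius transformation. So $\Phi$ extends to a conformal diffeomorphism
from $M$ onto the hemisphere. This contradicts the hypothesis and completes
the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:local}}\label{s:local}

\begin{proof}
We treat the half ball. The proof on an interior ball is the same, with the
boundary terms omitted. Constants depend only on $\Lambda$, and subscripts on
$u$ denote covariant derivatives in an orthonormal frame.

Let $d=x_n$ and $\nu=\gra d$, and extend $h$ to be independent of $x_n$. Then
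$$\hess d(\nu,\cdot)=0,\qquad\Delta d=-(n-1)h+O(d).$$
Put $\varphi(x,z)=\beta(x',z)-h(x')$, so that $u_\nu=\varphi(x,u)$ on
$\Sigma_4$. Differentiating this along a tangent vector $X$ gives
\beq\label{e:mixed}
\hess u(X,\nu)=\la\gra_x\varphi+\varphi_z\gra u,X\ra-\hess d(\gra u,X)
\qquad\text{on }\Sigma_4 .
\eeq
We let the operator $\cL$ of (\ref{e:lin}) act on tensors by covariant
differentiation. Differentiating $\gs_2(W)=f^2$, commuting derivatives and
using $f\le\gs$, we get
\beq\label{e:diff1}
|\cL\gra u|\le C\gs(1+|\gra u|).
\eeq

\medskip
(1) Gradient estimate.

Let $P=|\gra u|^2$, $Q=P-2\varphi(x,u)u_\nu$ and $\zeta=16-|x|^2$. Consider a
maximum point of $\zeta^2e^{ad}Q$ on $B_4^+$, where $a$ is a constant to be
chosen. It suffices to show that $\epsilon=(\zeta^2P)^{-1/2}$ cannot be very
small at this point. Suppose that it is. Then $P^{-1/2}\le C\epsilon$ and
$P/2\le Q\le2P$.

On $\Sigma_4$ we have $\zeta_\nu=0$. The terms containing $u_{\nu\nu}$ cancel
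in $Q_\nu$, so $|Q_\nu|\le CP$ by (\ref{e:mixed}). Thus for a fixed large $a$
the maximum point is interior. At that point
\beq\label{e:maxQ}
|\gra Q|\le CP/\zeta,\qquad
\cL Q\le C\gs P(\zeta^{-2}+\zeta^{-1}P^{1/2})\le C\epsilon\gs P^2 .
\eeq

Let $I=T^{ij}u_{ki}u_{kj}$. By (\ref{e:diff1}), $\cL P=2I+O(\gs P)$. By
(\ref{e:diff1}) and the Cauchy-Schwarz inequality, both $\cL(u_\nu)$ and
$\cL(\varphi(x,u))$ are $O((\gs I)^{1/2}+\gs P)$. Similarly,
$$T\big(\gra(\varphi(x,u)),\gra(u_\nu)\big)=O\big((\gs PI)^{1/2}+\gs P\big).$$
It follows that
\beq\label{e:LQ}
\cL Q\ge I-C\gs P^{3/2}.
\eeq

Let $e$ be the unit vector in the direction of $\gra u-\varphi\nu$. Since
$\gra Q=2\hess u(\gra u-\varphi\nu,\cdot)+O(P)$, (\ref{e:maxQ}) gives
$|\hess u(e,\cdot)|\le C\epsilon P$. We can write
$$W=U+Pe\otimes e-\tfrac12Pg,\qquad U=\hess u+O(P^{1/2}),$$
and then $|Ue|\le C\epsilon P$. Lemma~\ref{l:alg}(c), applied to $W/P$, gives
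$\tr(TU^2)\ge\gs P^2/12$. So $I\ge\gs P^2/24-C\gs P$. For small $\epsilon$ this
contradicts (\ref{e:maxQ}) and (\ref{e:LQ}). This proves (a).

From now on we work in $B_3^+$, where $|\gra u|\le C$, and we assume that
$f\ge1/\Lambda$. Note that $W=\hess u+O(1)$. Since $T^{ij}W_{ij}=2f^2$, we
also have $\cL u=O(\gs)$.

\medskip
(2) Double normal derivative.

Let $x_0\in\Sigma_2$ and $0<r\le\frac12$. Let $H$ be $1$ plus the maximum of
$|\hess u|$ on the cylinder $\{|x'-x_0'|\le r,\ 0\le d\le r\}$. We claim that
\beq\label{e:nn}
u_{\nu\nu}(x_0)\le C(r^{-4}+H^{1/2}).
\eeq
We use the logarithmic barrier familiar from boundary gradient estimates on
mean convex domains \cite[Chapter 14]{GT}.

The function $q=u_\nu-\varphi(x,u)$ vanishes on the boundary, and $|q|<C_1$
for some $C_1$. Let $K_0=C_0(r^{-4}+H^{1/2})$, where $C_0\ge1$ is a large
constant. For $N\ge1$ to be chosen, put
$$\Phi(d)=\frac1N\log\big(1+Ne^{NC_1}K_0\,d\big),\qquad
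\Theta=C_1\frac{|x'-x_0'|^4}{r^4}.$$
Define $d_0$ by $\Phi(d_0)=C_1$. Then $d_0\le r$, and on $[0,d_0]$ we have
$$\Phi'\ge K_0,\qquad\Phi''=-N(\Phi')^2,\qquad\Phi\ge d\,\Phi' .$$
We will show that $q\le\Phi(d)+\Theta$ on $\{|x'-x_0'|\le r,\ 0\le d\le d_0\}$.
This holds on the boundary of that set.

Suppose that $q-\Phi(d)-\Theta$ has a positive interior maximum. We compute at
the maximum point, and the constants below do not depend on $N$. Let
$K=\Phi'(d)\ge K_0$. The vanishing of the normal derivative gives
$W_{\nu\nu}=K+O(1)$. So for $C_0$ large, $K/2\le W_{\nu\nu}\le2K$. Put
$$\tau=T(\nu,\nu)=\gs-W_{\nu\nu}>0,\qquad\omega=(\gs\tau)^{1/2}.$$
Then $K\le2\gs$, $\gs\le\tau+2K$ and $\tau\le\omega\le\gs$. Let $W'$ be $W$ with
its $\nu\nu$ entry replaced by zero. By Lemma~\ref{l:alg}(a),
\beq\label{e:Wprime}
|W'|^2+2f^2=\gs^2-W_{\nu\nu}^2\le2\omega^2 .
\eeq
In particular, $\omega\ge1/\Lambda$.

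Since $\hess d(\nu,\cdot)=0$, the inner products of $\hess d$ with $W$ and
$W^2$ involve only $W'$. By (\ref{e:diff1}) and (\ref{e:Wprime}),
\beq\label{e:Lq}
\cL q=2\gs\la W,\hess d\ra-2\la W^2,\hess d\ra+O(\gs)\ge-C\gs\omega .
\eeq
We also have $T(\gra u,\nu)=O(\tau+|W'|)=O(\omega)$. Hence
\begin{align*}
\cL d&=\gs\Delta d-\la W,\hess d\ra+2T(\gra u,\nu)-(n-1)\gs u_\nu\\
&\le-(n-1)\gs(u_\nu+h)+C\gs d+C\omega .
\end{align*}
Now we use the sign of $\beta$. At the maximum point,
$$u_\nu+h=q+\beta>\Phi(d)+\Theta\ge Kd+\Theta .$$
So for $C_0$ large we get $\cL d\le-\gs\Theta+C\omega$, and therefore
\beq\label{e:LPhi}
\cL\Phi(d)=\Phi''\tau+K\cL d\le-NK^2\tau-K\gs\Theta+C\gs\omega .
\eeq
Finally, since $K\ge r^{-4}$,
\beq\label{e:LTheta}
\cL\Theta\le C\gs r^{-2}\Theta^{1/2}\le K\gs\Theta+C\gs\omega .
\eeq

At the maximum point, $\cL(q-\Phi(d)-\Theta)\le0$. By
(\ref{e:Lq})--(\ref{e:LTheta}), this gives $NK^2\tau\le C\gs\omega$, that is,
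$$NK^2\omega\le C\gs^2 .$$
If $\tau\le K$, then $\gs\le3K$, and so $N\le C/\omega\le C$. If $\tau>K$,
then $\gs\le3\tau$, so $\gs\le\sqrt3\,\omega$ and $NK^2\le C\gs\le CH\le CK^2$.
In both cases $N\le C$. A fixed larger $N$ gives a contradiction.

Thus $q\le\Phi(d)+\Theta$, with equality at $x_0$. It follows that
$q_\nu(x_0)\le\Phi'(0)=e^{NC_1}K_0$, which is (\ref{e:nn}).

\medskip
(3) Hessian estimate.

We reduce to (\ref{e:nn}) by the device of Lions-Trudinger-Urbas \cite{LTU}.
Let $Z$ be the component orthogonal to $\nu$ of
$\gra_x\varphi+(\varphi_z+\varphi)\gra u-\hess d(\gra u,\cdot)$, and let
$$V=\hess u+du\otimes du-\nu\otimes Z-Z\otimes\nu .$$
By (\ref{e:mixed}), $V(X,\nu)=0$ on the boundary for every tangent vector $X$.
Let $\lambda$ be the largest eigenvalue of $V$. Since $V=W+O(1)$ and
$|W|\le\gs$, we have $|\hess u|\le C(1+\lambda^+)$.

Now put $\zeta=4-|x|^2$. Let $\Xi$ be the maximum of $\zeta^4e^{ad}\lambda$ on
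$B_2^+$, where $a$ is a new constant. Suppose that it is attained at $x_0$,
with unit eigenvector $\xi$. It suffices to bound $\Xi$, so we may assume that
$\lambda(x_0)\ge1$. If $x_0$ is on the boundary, we may take $\xi$ to be either
tangential or normal.

\emph{Case a.} $x_0\in\Sigma_2$ and $\xi$ is tangential.

Extend $\xi$ by parallel transport along the normal geodesic. It stays
orthogonal to $\nu$. Differentiating (\ref{e:mixed}) tangentially and commuting
derivatives gives $|u_{\xi\xi\nu}|\le C\lambda$ at $x_0$. So
$|(V(\xi,\xi))_\nu|\le C\lambda$. For a fixed large $a$, the function
$\zeta^4e^{ad}V(\xi,\xi)$ then increases in the direction $\nu$. So this case
does not occur.

\emph{Case b.} $x_0\in\Sigma_2$ and $\xi=\nu$.

Apply (\ref{e:nn}) with $r=\zeta(x_0)/100$. On the corresponding cylinder
$\zeta\ge\zeta(x_0)/2$, so $H\le C(1+\Xi)\zeta(x_0)^{-4}$. Thus
$$\Xi\le C\zeta(x_0)^4\big(1+r^{-4}+H^{1/2}\big)\le C(1+\Xi^{1/2}),$$
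and $\Xi\le C$.

\emph{Case c.} $x_0$ is interior.

Take $e_1=\xi$, and extend it by radial parallel transport. By the concavity
of $\gs_2^{1/2}$,
$$T^{ij}W_{ij,11}\ge2f\,(f(x,u))_{11}\ge-C\gs\lambda .$$
Expanding $W_{ij,11}$ and commuting derivatives, we obtain
$$\cL u_{11}\ge(n-1)\gs\sum_ku_{k1}^2-2T^{ij}u_{1i}u_{1j}-C\gs\lambda .$$
By (\ref{e:diff1}), $\cL(u_1^2)=2T^{ij}u_{1i}u_{1j}+O(\gs)$. The vector $Z$ is
affine in $\gra u$, with coefficients depending on $(x,u)$. So (\ref{e:diff1})
also gives $\cL(\nu\otimes Z)=O(\gs\lambda)$. Adding these, and using
$u_{11}=\lambda+O(1)$, we get
$$\cL V_{11}\ge\gs\lambda^2-C\gs\lambda .$$
On the other hand, $\cL V_{11}\le C\gs\lambda\zeta^{-2}$ at the maximum point.
Hence $\zeta^2\lambda\le C$ at $x_0$, and $\Xi\le C$. This proves (b).
\end{proof}

\end{document}
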